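# Exotic Monoidal Structures for Reductive Groups and a Tannakian Form of the Local Langlands Correspondence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dor constructed a symmetric monoidal structure on smooth representations of $p$-adic $\mathrm{GL}(2)$ whose unit is the Whittaker representation, and asked for a generalization. We construct such a structure for every quasi-split $p$-adic group, on the category of sheaves on the stack of parameters that conjecturally models the representations of its pure inner forms. Its fiber functors are exactly the Langlands parameters, and their automorphism groups are the component groups.

For every unramified group, we transfer this structure unconditionally to the abelian category of depth-zero representations. There, two irreducible representations have the same parameter if and only if their product is non-zero.

## 1. Introduction

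Let $F$ be a $p$-adic field with residue cardinality $q_F$, and let $G$ be a quasi-split connected reductive group over $F$. We use complex coefficients, and fix an isomorphism $\mathbb C\cong\overline{\mathbb Q}_\ell$.

In [Dor], Dor found an exotic symmetric monoidal structure on the smooth representations of $\mathrm{GL}_2(F)$. Its unit is the Whittaker (Gelfand–Graev) representation, and it makes the category into a commutative Frobenius algebra. He raised the problem of extending it to other groups. His construction uses an action of $\mathrm{GL}_2(F)^3$ coming from the Weil representation, which has no known counterpart in general.

There is also a conceptual obstacle. Some block of the Whittaker representation would have to act as the identity on each *non-generic* supercuspidal representation. Such a product must therefore know something about $L$-packets. We will see that it determines the parameters, the packets and their internal structure.

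The paper is divided into two parts. Part I constructs the product on the spectral side, and is described in Subsection 1.1. Part II carries it over to representations, and is described in Subsection 1.2. Subsection 1.3 discusses earlier work and the limits of our results.

### 1.1. The Product and Its Fiber Functors

Let $X$ be the stack of Weil–Deligne parameters of $G$. Bertoloni Meli and Koshikawa [BK] defined a category $\mathrm{Bas}(X)\subseteq\mathrm{IndCoh}(X)$ of *basic* sheaves. Let $\mathfrak B(X)$ be its summand on which the identity component of $Z(\hat G)^{W_F}$ acts trivially. The categorical local Langlands conjecture, with its expected compatibility with Eisenstein series, identifies $\mathfrak B(X)$ with the derived category of smooth representations of the pure inner forms of $G$ [BK, Remark 1.1.3].

Write $\otimes$ for the $!$-tensor product, and $\mathrm{pr}\colon\mathrm{IndCoh}(X)\to\mathfrak B(X)$ for the right adjoint of the inclusion.

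**Theorem A.** *For every quasi-split $G$, the product*
$$\mathcal F\circledast\mathcal G=\mathrm{pr}(\mathcal F\otimes\mathcal G)$$
*extends canonically to a symmetric monoidal structure on $\mathfrak B(X)$. It preserves colimits in each variable, and its unit is $\omega_X\cong\mathcal O_X$. The pairing $\Gamma(\mathcal F\circledast\mathcal G)$ is perfect, so $\mathfrak B(X)$ is a commutative Frobenius algebra in presentable stable categories.*

By a *Langlands parameter* $\phi$ we mean a conjugacy class of Frobenius-semisimple Weil–Deligne parameters. Let $A_\phi$ be the component group of its centralizer in $\hat G$. By a *fiber functor* we mean a $\mathbb C$-linear, colimit preserving, symmetric monoidal functor to complexes of vector spaces.

**Theorem B.** *Each Langlands parameter $\phi$ defines a fiber functor $\Phi_\phi$ on $(\mathfrak B(X),\circledast)$. Every fiber functor is isomorphic to exactly one $\Phi_\phi$, and the automorphism group of $\Phi_\phi$ is $A_\phi$.*

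**Example 1.1.** Associativity is not formal. For $G=\mathrm{PGL}(2)$, near the parameter of the trivial representation, $X$ looks like $\{xv=0\}/\mathbb G_m$, with $\mathbb G_m$ scaling $v$. The category $\mathfrak B(X)$ contains the structure sheaf of $\{v=0\}$, but not its tensor square, which is unbounded. The kernel of $\mathrm{pr}$ is not a tensor ideal either, since locally it contains line bundles.

We will place $\mathfrak B(X)$ inside a larger category, which is closed under $\otimes$ and in which the kernel of $\mathrm{pr}$ *is* an ideal. To find it, we stratify $X$ by the monodromy operator. Along each stratum, the objects of $\mathfrak B(X)$ have non-positive weights for a certain cocharacter. Taking the part of weight zero is then a monoidal operation, and these parts turn out to be exactly what $\mathrm{pr}$ sees.

### 1.2. Depth-Zero Representations

Suppose that $G$ is unramified. Let $X^t\subseteq X$ be the open and closed substack of tame parameters, and let
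$$\mathcal A_G=\bigoplus_{b\in H^1(F,G)}\mathrm{Mod}^0(G_b(F))$$
be the abelian category of depth-zero smooth representations of the pure inner forms of $G$.

**Theorem C.** *Zhu's tame equivalence [Zhu] identifies $D(\mathcal A_G)$ with $\mathfrak B(X^t)$. Moreover:*

1. *The product $\circledast^0=H^0(-\circledast-)$ is a right exact symmetric monoidal structure on $\mathcal A_G$, with derived functor $\circledast$. Its unit is the depth-zero part of the Whittaker representation. It is graded by the group $H^1(F,G)$, so $\mathrm{Mod}^0(G(F))$ is itself symmetric monoidal.*
2. *For each irreducible $\pi\in\mathcal A_G$ there is exactly one $\phi$ with $H^0\Phi_\phi(\pi)\neq0$, and this space is an irreducible representation $\rho$ of $A_\phi$. This gives a bijection $\pi(\phi,\rho)\leftrightarrow(\phi,\rho)$ with all pairs in which $\phi$ is tame.*
3. *The product $\pi(\phi,\rho)\circledast^0\pi(\phi',\rho')$ is non-zero if and only if $\phi=\phi'$. In that case, its maximal semisimple quotient is*
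$$\bigoplus_{\rho''}\mathrm{Hom}_{A_\phi}(\rho'',\rho\otimes\rho')\otimes\pi(\phi,\rho'').$$

Together with Theorem B, this says that the enhanced Langlands parametrization is recovered from the product by Tannaka duality. Generic irreducible representations are quotients of the unit, and so they are idempotent, as in [Dor].

**Remark 1.2.** Theorem C also reaches some positive depths. Assume that $p$ is odd and prime to the order of the Weyl group. Ohara and Tsai [OT] show that each Dat–Fintzen factor of $\mathrm{Mod}(G(F))$ meeting the Whittaker representation is equivalent to $\mathrm{Mod}^0(G^0(F))$, for a quasi-split twisted Levi subgroup $G^0$, compatibly with Whittaker representations. Whenever $G^0$ is unramified, that factor is therefore symmetric monoidal with Whittaker unit.

### 1.3. Earlier Work and Scope

We use two deep results as inputs: the semiorthogonal decomposition of [BK], and, in Part II only, the equivalence of [Zhu]. They are stated in Recollections 2.3 and 4.2.

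Several ideas are borrowed. The description of $X$ by loop spaces is from [BCHN]. Weight estimates for local cohomology go back to Teleman [Tel]. Subsection 4.2 uses alcove walks [Gör] to prove a braid group version of a result of He and Nie [HN2]. Two analogies guided the construction: Soergel's Koszul duality [Soe], under which $\circledast$ should correspond to the tensor product of constructible sheaves, and the construction of Moore–Tachikawa varieties by $!$-tensor products in [BFN].

Theorems A, B and C assume no conjecture. Outside Theorem C and Remark 1.2, however, our passage from sheaves to representations depends on the categorical conjecture. We do not compare $\circledast$ with Dor's Weil representation formula, or our bijection with other constructions of the correspondence. We also do not treat the global part of [Dor].

# Part I. The Spectral Construction

## 2. Balanced Sheaves

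### 2.1. Introduction

In this section we describe $\mathfrak B(X)$ by a condition that makes sense on local models of $X$, and we construct many sheaves satisfying it. We begin with conventions.

All stacks and functors are derived. We use the formalism of ind-coherent sheaves from [DG, GR], including base change and the projection formula. The unit of $\otimes$ is $\omega$, and $\Gamma$ is the colimit preserving functor of global sections. The compact objects are the coherent complexes. For coherent $\mathcal F$ we have $\mathrm{Hom}(\mathcal F,\mathcal G)=\Gamma(\mathbb D\mathcal F\otimes\mathcal G)$, where $\mathbb D$ is Serre duality.

On a smooth stack we identify $\mathrm{QCoh}$ with $\mathrm{IndCoh}$ by tensoring with $\omega$. This is symmetric monoidal, and turns $*$-pullbacks into $!$-pullbacks.

Let $i\colon\mathcal Z\to\mathcal X$ be a locally closed embedding, with normal complex $\mathcal N=T_{\mathcal Z/\mathcal X}[1]$. Write $\mathcal F_{[\mathcal Z]}$ for the pushforward of the restriction of $\mathcal F$ to the formal completion along $\mathcal Z$. By [GR, Vol. II, Ch. 9, §5], it has an exhaustive increasing filtration with graded pieces
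$$i_*\bigl(i^!\mathcal F\otimes\mathrm{Sym}^k\mathcal N\bigr),\qquad k\ge0.\tag{2.1}$$
A finite stratification of $\mathcal X$ gives a finite filtration of $\mathcal F$ with graded pieces $\mathcal F_{[\mathcal Z]}$.

The loop stack of $Y/H$ is $L(Y/H)=\{(g,y):gy=y\}/H$. The functor $L$ preserves fiber products. If $Y$ is smooth, then $L(Y/H)$ is quasi-smooth, and its cotangent complex is the cone of an endomorphism of a perfect complex. Hence it has $\omega\cong\mathcal O$.

### 2.2. Weights of Constant Terms

Let $\mathcal X=Y/H$, with $Y$ affine and quasi-smooth, and $H$ reductive (possibly disconnected). A cocharacter $\mu$ of $H$ has a centralizer $M_\mu$ and an attracting subgroup $P_\mu$. It also has a fixed locus $Y^0$ and an attracting locus $Y^+$. We obtain a correspondence
$$Y^0/M_\mu\xleftarrow{\ q\ }Y^+/P_\mu\xrightarrow{\ p\ }\mathcal X,\qquad \mathrm{CT}_\mu=q_*p^!.$$

The union of these correspondences over all conjugacy classes of $\mu$ is
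$$\mathrm{Map}(B\mathbb G_m,\mathcal X)\leftarrow\mathrm{Map}(\mathbb A^1/\mathbb G_m,\mathcal X)\to\mathcal X$$
(see [HL, §1]). It therefore depends only on $\mathcal X$. It commutes with $L$, and with étale base change on the affine quotient.

Sheaves on $Y^0/M_\mu$ are graded by the weights of $\mu$. Our signs are such that $\mathrm{Lie}\,P_\mu$ has weights $\ge0$, and functions on $Y^+$ have weights $\le0$.

**Definition 2.1.** A sheaf $\mathcal F\in\mathrm{IndCoh}(\mathcal X)$ is *balanced* if $\mathrm{CT}_\mu\mathcal F$ has weights $\le0$ for every $\mu$.

**Lemma 2.2.** *Let $\mathcal F$ be balanced. Then its restriction to an open substack of the same form is balanced. So is the weight zero part of $\mathrm{CT}_\lambda\mathcal F$, for every $\lambda$.*

*Proof.* A map from $\mathbb A^1/\mathbb G_m$ lands in an open substack as soon as its closed point does. Constant terms thus commute with open restriction.

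Let $\mu$ be a cocharacter of $M_\lambda$. For $n\gg0$, base change gives $\mathrm{CT}_\mu\mathrm{CT}_\lambda=\mathrm{CT}_{n\lambda+\mu}$. On the part of $\lambda$-weight zero, the weights of $\mu$ and of $n\lambda+\mu$ agree. ∎

For $\mathcal X=X$, these correspondences are the usual diagrams $X_M\leftarrow X_P\to X$ attached to standard parabolic subgroups. The left adjoint of the constant term is $\mathrm{Eis}_P=p_*q^*\cong p_*q^!$.

Sheaves on $X_M$ are graded by central weights $\chi\in X^*(Z(\hat M)^{W_F})$. Viewing $\chi$ as a rational character of $\hat M$, we call it strictly dominant, or strictly antidominant, if it is positive, or negative, on the coroots of the unipotent radical of $\hat P$.

**Recollection 2.3** ([BK, Definition 1.1.2, Theorems 1.1.4 and 1.1.6]). The category $\mathrm{Bas}(X)$ is the right orthogonal of the sheaves $\mathrm{Eis}_P\mathcal E$, where $P$ is proper and $\mathcal E$ has strictly dominant central weight. It has the following properties.

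1. It is generated under colimits by coherent complexes.
2. It is the left orthogonal of the sheaves $\mathrm{Eis}_P\mathcal E$, where $P$ is proper and $\mathcal E\in\mathrm{Bas}(X_M)$ has strictly antidominant central weight.

It follows from the definition that $\mathfrak B(X)$ is the category of balanced sheaves. Indeed, the conditions for central $\mu$ say that the identity component of $Z(\hat G)^{W_F}$ acts trivially. Granting this, the two definitions impose the same conditions for maximal $P$. The remaining conditions follow from these by transitivity of constant terms, on writing $\mu$ as a non-negative combination of fundamental coweights plus a central one.

**Corollary 2.4.** *The functor $\mathrm{pr}$ preserves colimits, and $\mathbb D$ preserves coherent balanced sheaves. We have $\mathrm{pr}(\mathcal K)=0$ if and only if $\Gamma(\mathcal F\otimes\mathcal K)=0$ for all balanced $\mathcal F$.*

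*Proof.* The first statement follows from property 1. Let $\mathcal F$ be coherent and balanced, and let $\mathcal E$ be as in property 2. Choose $\mu$ defining $\hat P$ for which $\mathcal E$ has negative weight. Then
$$\mathrm{Hom}(\mathbb D\mathcal F,\mathrm{Eis}_P\mathcal E)=\Gamma(\mathrm{CT}_\mu\mathcal F\otimes\mathcal E)=0.$$
Hence $\mathbb D\mathcal F$ is balanced. The last statement follows from this and property 1. ∎

### 2.3. The Local Model

We work on one connected component of $X$ at a time, and let $Z$ be its ring of functions. A closed point $z$ of $\mathrm{Spec}\,Z$ is a semisimple Weil parameter $r$. Put
$$H=Z_{\hat G}(r),\qquad V=\{N\in\hat{\mathfrak g}:\mathrm{Ad}(r(w))N=|w|N\text{ for all }w\in W_F\}.$$
The group $H$ is reductive, and has finitely many orbits on the *Vogan variety* $V$. These orbits are the Langlands parameters over $z$.

Let $s=r(\mathrm{Fr})$, where $|\mathrm{Fr}|=q_F$. There is a map $L(V/H)\to X$ sending $(g,v)$ to the parameter with Frobenius $gs$, monodromy $v$, and the same restriction to inertia as $r$.

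**Lemma 2.5.** *Over a neighborhood of $1\in H/\!\!/H$, this map is the base change of an étale map to $\mathrm{Spec}\,Z$.*

*Proof.* Let $C$ be the centralizer of $r(I_F)$. The Weil parameters of this inertial type form the stack $Cs/C$. The map $H/H\to Cs/C$ is étale at $1$, preserves its stabilizer, and sends it to a closed point. Luna's fundamental lemma gives the assertion for this map.

Over $Cs/C$, the stack $X$ is the derived kernel of $\mathrm{Ad}(gs)-q_F$ on $\mathrm{Lie}\,C$. On $V$, this operator is $q_F(g-1)$. On the other eigenspaces of $s$, it is invertible for $g$ near the unipotent cone. ∎

Let $\hat Z$ be the completion of $Z$ at $z$. We obtain a symmetric monoidal equivalence
$$\mathrm{IndCoh}(X)_z:=\mathrm{IndCoh}(X)\otimes_Z\hat Z\;\cong\;\mathrm{IndCoh}(L(V/H))\otimes_{\mathcal O(H)^H}\hat Z,$$
compatible with constant terms. Its balanced objects form the category $\mathfrak B_z=\mathfrak B(X)\otimes_Z\hat Z$.

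The functors $\mathcal F\mapsto\mathcal F_z=\mathcal F\otimes_Z\hat Z$ are jointly conservative and commute with $\mathrm{pr}$. The vanishing criterion of Corollary 2.4 also holds in $\mathrm{IndCoh}(X)_z$, since $\mathfrak B_z$ is generated by the $\mathcal F_z$ with $\mathcal F$ balanced.

### 2.4. A Supply of Balanced Sheaves

**Claim 2.6.** *Let $f\colon\tilde V\to V$ be an $H$-equivariant projective morphism with $\tilde V$ smooth. Then $(Lf)_*\omega$ is a balanced sheaf on $L(V/H)$.*

In particular, taking $\tilde V=V$ shows that $\omega_X$ is balanced.

*Proof.* Fix $\mu$, and write $P=P_\mu$ and $M=M_\mu$. Let $B=\tilde V\times_VV^+$, a derived scheme. By base change, the constant term is the pushforward of $\omega$ along $L(B/P)\to L(V^0/M)$.

As $f$ is proper, the points of $B$ are the points of $\tilde V$ that have a limit under $\mu$. Group the components of the fixed locus by the weight of an equivariant ample line bundle. The Białynicki-Birula decomposition then stratifies $B$ by smooth $P$-varieties $Y^+$, each affine over its fixed locus $Y^0$.

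The normal complex of $Y^+$ in $B$ has two terms: its normal bundle in $\tilde V$, and the bundle with fiber $V/V^+$. Both have negative weights along $Y^0$. The normal complex of $L(Y^+/P)$ in $L(B/P)$ is built from two copies of this complex. By (2.1) and the triviality of $\omega$ on $L(Y^+/P)$, it is enough to prove the following. If a vector bundle on $Y^+/P$ has weights $\le0$ along $Y^0$, then its direct image under $L(Y^+/P)\to L(Y^0/M)$ has weights $\le0$.

Locally on $Y^0$, the functions on $Y^+$ and on $P$ have weights $\le0$. The same therefore holds for the derived fiber product $\{(g,y):gy=y\}$. By the graded Nakayama lemma, it holds for the sections of our bundle as well. The direct image is obtained from these sections by taking cohomology of the nilradical $\mathfrak n$ of $\mathrm{Lie}\,P$. The Chevalley complex only adds a factor $\bigwedge\mathfrak n^*$, which again has weights $\le0$. ∎

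## 3. The Symmetric Monoidal Structure

### 3.1. Introduction

This section proves Theorems A and B. In Subsection 3.2, we attach a monoidal functor $\Phi_v$ to each orbit in $V$. In Subsection 3.3, we show that these functors detect the kernel of $\mathrm{pr}$, which yields the monoidal structure. In Subsection 3.4, we show that they account for all fiber functors.

Fix $z$. All categories of sheaves over $H/\!\!/H$ are tensored with $\hat Z$, and we drop this from the notation.

### 3.2. Restriction to a Stratum

Let $v\in V$, with stabilizer $H_v$ and Langlands parameter $\phi$.

**Lemma 3.1.** *There is a cocharacter $\lambda$ of $H_v$ with the following properties.*

1. *Its weights on the normal space to the orbit $Hv$ are negative.*
2. *We have $H_v=S\ltimes U$, where $S$ is reductive and centralizes $\lambda$, and $U$ is unipotent with positive weights.*

*Proof.* If $V=0$, take $\lambda=0$. Otherwise, a power of $s$ is central in $H$ and acts on $V$ by a power of $q_F$. Its Zariski closure supplies a central cocharacter $\zeta$ of $H$ acting on $V$ with a single weight $2c>0$.

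By the graded Jacobson–Morozov theorem, $v$ belongs to an $\mathfrak{sl}_2$-triple $(v,h,v^-)$, where $h$ is a cocharacter of $H$ and $W_F$ scales $v^-$ by $|\cdot|^{-1}$. Put $\lambda=ch-\zeta$, which fixes $v$.

The normal space is $V\cap\ker(\mathrm{ad}\,v^-)$, on which $h$ has weights $\le0$. This proves 1. The centralizer of $v$ lies in the parabolic subgroup of $h$, and its $h$-fixed part is the centralizer of the triple. This proves 2. ∎

Note that $\pi_0(S)=A_\phi$. The stack $L(V/H)$ is stratified by the smooth stacks
$$i_v\colon L(BH_v)=H_v/H_v\longrightarrow L(V/H).$$
The normal complex $\mathcal N$ of a stratum consists of two copies of the normal space to the orbit, so its generators have negative weights.

A sheaf on $H_v/H_v$ is a complex of equivariant $\mathcal O(H_v)$-modules, and by its *weights* we mean the $\lambda$-weights of its cohomology. The ring $\mathcal O(H_v)$ has weights $\le0$, and its weight zero part is $\mathcal O(S)$. Let $q\colon H_v/H_v\to S/S$ be the projection.

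**Lemma 3.2.** *A sheaf $\mathcal G$ on $H_v/H_v$ has weights $\le0$ if and only if $q_*\mathcal G$ does. In that case $\mathcal G$, $q_*\mathcal G$ and $\mathcal G|_{S/S}$ have the same weight zero part. The same holds for any group with a cocharacter as in Lemma 3.1(2).*

*Proof.* We have $q_*\mathcal G=R\Gamma(U,\mathcal G)$, computed by $\mathcal G\otimes\bigwedge\mathfrak u^*$. The restriction to $S$ is computed by a Koszul complex whose generators have negative weights. This proves everything except the "if" direction.

Suppose that $q_*\mathcal G$ has weights $\le0$. The positive part $\mathcal G_{>0}$ is a subcomplex of $U\rtimes\mathbb G_m$-modules. Applying the Chevalley complex to $\mathcal G/\mathcal G_{>0}$, we see that $R\Gamma(U,\mathcal G_{>0})$ has no positive weights. Thus $\mathcal G_{>0}$ is right orthogonal to all characters of positive weight.

The derived category of $U\rtimes\mathbb G_m$-modules is generated by characters, and taking positive parts preserves colimits. So $\mathcal G_{>0}$ is also generated by characters of positive weight, and it vanishes. ∎

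The rings $\mathcal O(S)^S$ and $\mathcal O(S^\circ)^{S^\circ}$ are finite over $\mathcal O(H)^H$, and only the identity class lies over $1$. Tensoring with $\hat Z$ therefore kills the non-identity components of $S$. It turns $\mathcal O(S^\circ)^{S^\circ}$ into its completion $\Lambda_v$ at the identity, a regular local ring.

Let $\mathcal D_v$ be the derived category of $A_\phi$-equivariant $\Lambda_v$-modules. Pullback along
$$a\colon S^\circ/S\to(\mathrm{Spec}\,\Lambda_v)/A_\phi$$
makes $\mathcal D_v$ a full symmetric monoidal subcategory of $\mathrm{QCoh}(S/S)$.

**Construction 3.3.** Let $\mathcal C_z\subseteq\mathrm{IndCoh}(X)_z$ consist of the sheaves $\mathcal F$ such that, for every orbit:

1. the sheaf $i_v^!\mathcal F$ has weights $\le0$;
2. its weight zero part, denoted $\Phi_v(\mathcal F)$, lies in $\mathcal D_v$.

Restriction to $S/S$ is symmetric monoidal, and so is taking weight zero parts of non-positively graded objects. Hence $\mathcal C_z$ contains $\omega$ and is closed under $\otimes$ and colimits, and
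$$\Phi_v\colon\mathcal C_z\to\mathcal D_v$$
is symmetric monoidal and preserves colimits.

### 3.3. Proof of Theorem A

We will deduce the theorem from three claims, and then prove the claims. Write $\mathcal F_{[v]}$ for $\mathcal F_{[H_v/H_v]}$.

**Claim 3.4.** *We have $\mathfrak B_z\subseteq\mathcal C_z$.*

**Claim 3.5.** *For $\mathcal F\in\mathcal C_z$ we have $\Gamma(\mathcal F_{[v]})\cong\Phi_v(\mathcal F)^{A_\phi}$. Hence $\Gamma(\mathcal F)$ has a finite filtration with these graded pieces.*

**Claim 3.6.** *Let $\mathcal K\in\mathcal C_z$. Then $\mathrm{pr}(\mathcal K)=0$ if and only if $\Phi_v(\mathcal K)=0$ for all $v$.*

*Proof of Theorem A.* Let $\mathcal C$ be the category of sheaves $\mathcal F$ with $\mathcal F_z\in\mathcal C_z$ for all $z$. It is a symmetric monoidal subcategory of $\mathrm{IndCoh}(X)$, and contains $\mathfrak B(X)$ by Claim 3.4. By Claim 3.6, the kernel of $\mathrm{pr}\colon\mathcal C\to\mathfrak B(X)$ is a tensor ideal.

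This functor has a fully faithful left adjoint. So $\mathfrak B(X)$ has a unique symmetric monoidal structure making it symmetric monoidal, by [Lur, Proposition 2.2.1.9] applied to $\mathcal C^{\mathrm{op}}$. The product is $\circledast$, which preserves colimits because $\mathrm{pr}$ does. The unit is $\mathrm{pr}(\omega)=\omega$.

Since $\omega$ is balanced, $\Gamma$ vanishes on the kernel of $\mathrm{pr}$. Thus $\Gamma(\mathcal F\circledast\mathcal G)=\Gamma(\mathcal F\otimes\mathcal G)$. This pairing is perfect, because $\mathbb D$ is an anti-equivalence on the compact objects of $\mathfrak B(X)$. ∎

*Proof of Claim 3.4.* Let $\mathcal F$ be balanced. By Lemma 3.1(1), the orbit $M_\lambda v$ is open in $V^0$, and the unipotent radical of $P_\lambda$ has an open orbit through $v$ on $v+V^{>0}$. Orbits of unipotent groups on affine varieties are closed, so this action is transitive. Hence $BS$ is open in $V^0/M_\lambda$, and its preimage in $V^+/P_\lambda$ is $BH_v$. It follows that
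$$(\mathrm{CT}_\lambda\mathcal F)|_{S/S}=q_*i_v^!\mathcal F.\tag{3.1}$$
Lemma 3.2 now gives condition 1, and Lemma 2.2 shows that $\Phi_v(\mathcal F)$ is balanced on $S/S$.

Let $\mathcal G$ be the cone of $a^*a_*\Phi_v(\mathcal F)\to\Phi_v(\mathcal F)$, so that $a_*\mathcal G=0$. We must show that $\mathcal G=0$.

Let $T$ be a maximal torus of $S^\circ$, and $\mu$ a regular cocharacter of $T$, with Borel subgroup $B$. By Lemma 3.2, the restriction of $\Phi_v(\mathcal F)$ to $B$ has $\mu$-weights $\le0$. The same is clear for sheaves in the image of $a^*$, so it holds for $\mathcal G|_B$. Consequently $\mathcal G|_T$ has weights $\le0$ for every regular $\mu$, and $T$ acts on it trivially. Lemma 3.2 then gives
$$\Gamma(T,\mathcal G|_T)=\Gamma(B/B,\mathcal G)=\Gamma(S^\circ/S^\circ,\mathcal G\otimes p_*\mathcal O),$$
where $p\colon B/B\to S^\circ/S^\circ$ is the Grothendieck–Springer map.

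Near the unipotent cone, $p_*\mathcal O=\mathcal O\otimes_{\mathcal O(T)^W}\mathcal O(T)$. This classical formula follows from Grauert–Riemenschneider vanishing and the normality of $S^\circ\times_{T/W}T$ there. Over $\Lambda_v$, the sheaf $p_*\mathcal O$ is therefore a sum of copies of $\mathcal O$. As $a_*\mathcal G=0$, we get $\mathcal G|_T=0$.

The weights of $\mathcal G|_B$ are bounded above, so the graded Nakayama lemma gives $\mathcal G|_B=0$. Thus $\mathcal G\otimes p_*\mathcal O=0$, and $\mathcal G=0$. ∎

*Proof of Claim 3.5.* Use the filtration (2.1). For $k>0$, the sheaf $i_v^!\mathcal F\otimes\mathrm{Sym}^k\mathcal N$ has negative weights, so it has no global sections by Lemma 3.2. For $k=0$, the same lemma gives $\Gamma(S/S,\Phi_v\mathcal F)=\Phi_v(\mathcal F)^{A_\phi}$. ∎

*Proof of Claim 3.6.* Suppose that all $\Phi_v(\mathcal K)$ vanish, and let $\mathcal F\in\mathfrak B_z$. By Claim 3.4 and monoidality, all $\Phi_v(\mathcal F\otimes\mathcal K)$ vanish. So $\Gamma(\mathcal F\otimes\mathcal K)=0$ by Claim 3.5, and $\mathrm{pr}(\mathcal K)=0$ by Corollary 2.4.

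Conversely, suppose that $\mathrm{pr}(\mathcal K)=0$. We argue by induction on the dimension of $Hv$, so we may assume that $\Phi_{v'}(\mathcal K)=0$ for all $v'$ in its boundary.

Normalize the closure of $Hv$ in the finite cover $H/H_v^\circ$, and resolve the singularities equivariantly. This gives $f\colon\tilde V\to V$ as in Claim 2.6, with image $\overline{Hv}$, and equal to $H/H_v^\circ\to Hv$ away from the boundary. The sheaf $\mathcal F=(Lf)_*\omega$ is balanced, so $\Gamma(\mathcal F\otimes\mathcal K)=0$.

For every other orbit, one of $\Phi_{v'}(\mathcal F)$ and $\Phi_{v'}(\mathcal K)$ vanishes. By Claim 3.5, only the stratum of $v$ contributes to $\Gamma(\mathcal F\otimes\mathcal K)$. The projection formula and Lemma 3.2 give
$$0=\Gamma\bigl((\mathcal F\otimes\mathcal K)_{[v]}\bigr)=\Gamma(H_v^\circ/H_v^\circ,i_v^!\mathcal K)=\Gamma(S^\circ/S^\circ,\Phi_v\mathcal K).$$
The last term is the $\Lambda_v$-module underlying $\Phi_v(\mathcal K)\in\mathcal D_v$. ∎

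### 3.4. Fiber Functors

In the same way, $\mathfrak B_z$ is the symmetric monoidal quotient of $\mathcal C_z$ by the kernel of $\mathrm{pr}$. By Claim 3.6, we have $\Phi_v\circ\mathrm{pr}\cong\Phi_v$ on $\mathcal C_z$, and $\Phi_v$ is symmetric monoidal on $(\mathfrak B_z,\circledast)$.

**Construction 3.7.** For $\mathcal F\in\mathfrak B(X)$, put
$$\Phi_\phi(\mathcal F)=\Phi_v(\mathcal F_z)\otimes_{\Lambda_v}\mathbb C.$$
This is a fiber functor with an action of $A_\phi$. It is the space of $S^\circ$-invariants in the $!$-fiber of $\mathcal F$ at $\phi$, so it does not depend on $\lambda$.

To show that there are no other fiber functors, we need a section of $\Phi_v$.

**Construction 3.8.** Order the orbits $Hv_1,\dots,Hv_n$ so that the union of the first $m$ is open for each $m$. Let $\mathcal F^{(m)}$ be the direct image of the restriction of $\mathcal F$ to the corresponding open substack. Then $\omega^{(m)}$ is an idempotent algebra, and $\mathcal F^{(m)}=\mathcal F\otimes\omega^{(m)}$. This operation preserves $\mathcal C_z$. It keeps $\Phi_{v_k}$ for $k\le m$ and kills the others.

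For $v=v_m$ and $E\in\mathcal D_v$, put $\delta_v(E)=i_{v*}q^*E$. Its $!$-restrictions to the other strata vanish. Applying (2.1) to the diagonal of the self-intersection of the stratum, we see that $i_v^!\delta_v(E)$ is filtered by the sheaves $q^*E\otimes\mathrm{Sym}^k(\mathcal N[-1])$. Hence $\delta_v(E)\in\mathcal C_z$ and $\Phi_v\delta_v(E)\cong E$.

For $\mathcal F\in\mathcal C_z$, the sheaf $\Phi_v(\mathcal F)$ is a summand of $q_*i_v^!\mathcal F$. Adjunction therefore gives natural maps
$$\delta_v\Phi_v(\mathcal F)\longrightarrow\mathcal F^{(m)}\longleftarrow\mathcal F,\tag{3.2}$$
both of which are inverted by $\Phi_v$. Thus $\Phi_v$ exhibits $\mathcal D_v$ as the symmetric monoidal quotient $\mathcal C_z/\ker\Phi_v$.

*Proof of Theorem B.* Let $\Omega$ be a fiber functor. It is non-zero on exactly one connected component of $X$. On the endomorphisms of the unit, it gives a homomorphism $Z\to\mathbb C$, that is, a point $z$. This homomorphism extends uniquely to $\hat Z$. So $\Omega$ extends uniquely to $\mathfrak B_z$, and we view it as a functor on $\mathcal C_z$ killing the kernel of $\mathrm{pr}$.

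Each $\Omega(\omega^{(m)})$ is an idempotent algebra, and so is $0$ or $\mathbb C$. Let $m$ be the first index for which it is $\mathbb C$, and put $v=v_m$. If $\Phi_v(\mathcal F)=0$, then $\mathrm{pr}$ inverts $\mathcal F^{(m)}\to\mathcal F^{(m-1)}$ by Claim 3.6. Hence
$$\Omega(\mathcal F)\cong\Omega(\mathcal F^{(m)})\cong\Omega(\mathcal F^{(m-1)})=0.$$
By Construction 3.8, the fiber functors with invariants $(z,m)$ are thus the same as the fiber functors on $\mathcal D_v$.

A fiber functor on $\mathcal D_v$ consists of a fiber functor on $D(\mathrm{Rep}\,A_\phi)$, together with an algebra map from the image of $\Lambda_v$ to $\mathbb C$. The image $R$ of the regular representation is a perfect complex with $R\otimes R\cong R^{\oplus|A_\phi|}$, so it lies in degree zero. By classical Tannaka duality, the first datum is unique up to isomorphism, with automorphism group $A_\phi$. The second is unique, since $\Lambda_v$ is local. ∎

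# Part II. Depth-Zero Representations

## 4. Representations Vs. Balanced Sheaves

### 4.1. Introduction

From now on, $G$ is unramified. Zhu's equivalence identifies $\mathrm{IndCoh}(X^t)$ with a category of sheaves on the stack $\mathrm{Isoc}_G$, whose strata are indexed by the Kottwitz set $B(G)$. The basic strata are closed, and the sheaves supported on them form a full subcategory
$$\mathcal R_G=\bigoplus_{b\text{ basic}}D(\mathrm{Mod}^0(G_b(F)))\subseteq\mathrm{IndCoh}(X^t).$$
Its right adjoint is $!$-restriction, which preserves colimits. Our goal in this section is the following.

**Theorem 4.1.** *We have $\mathcal R_G=\mathrm{Bas}(X^t)$.*

The Kottwitz invariant of $b$ corresponds to the central weight, and is torsion exactly for $b\in H^1(F,G)$. So the theorem gives $D(\mathcal A_G)=\mathfrak B(X^t)$. We will prove it by computing Eisenstein series on a set of generators.

Let $\widetilde W$ be the extended affine Weyl group, $\mathfrak a$ the base alcove, $I$ the Iwahori subgroup, and $\sigma$ the Frobenius. The braid group $\mathrm{Br}_G$ has generators $T_w$ for $w\in\widetilde W$, with $T_wT_{w'}=T_{ww'}$ when lengths add. It is generated by the $T_s$ for finite simple reflections $s$, and the $T_\chi$ for dominant translations $\chi$.

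**Recollection 4.2** ([Zhu, §1.2 and §§4–5]; see also [Bez, YZ]).

1. The depth-zero Whittaker representation corresponds to $\mathcal O_{X^t}$. For basic $b$, the compact induction of a finite-dimensional representation of the reductive quotient of a parahoric subgroup corresponds to a maximal Cohen–Macaulay sheaf in degree $0$. Cohomological duality corresponds to $\mathbb D$ twisted by the Chevalley involution.

2. The equivalence is the Frobenius trace of a monoidal equivalence between the monodromic affine Hecke category and
$$\mathcal H_G=\mathrm{IndCoh}(\mathrm{St}_G),\qquad \mathrm{St}_G=\hat B/\hat B\times_{\hat G/\hat G}\hat B/\hat B.$$
Here adjoint quotients are completed along the elements whose semisimple part has finite order prime to $p$. The trace functor $\mathrm{Ch}_G\colon\mathcal H_G\to\mathrm{IndCoh}(X^t)$ is pull-push through $\hat B/\hat B\times_{\hat G/\hat G}X^t$.

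3. The costandard objects give a homomorphism $\beta\mapsto\nabla_\beta$ from $\mathrm{Br}_G$ to isomorphism classes of invertible objects of $\mathcal H_G$. It sends $T_\chi$ to $\omega(\chi)$ on the diagonal, with the convention that dominant $\chi$ give semi-ample bundles on $\hat G/\hat B$. It sends $T_s^{-1}$ to the dualizing sheaf of the closure of the locus of Borel subgroups in relative position $s$.

4. The object $\mathrm{Ch}_G(\beta):=\mathrm{Ch}_G(\nabla_\beta)$ depends only on the $\sigma$-conjugacy class of $\beta$. On $\mathrm{Isoc}_G$, the object $\mathrm{Ch}_G(T_w)$ is the $*$-pushforward of a shifted local system from $IwI/\mathrm{Ad}_\sigma I$. Those with $w$ of minimal length in its $\sigma$-conjugacy class generate the category.

5. Let $w=u\tau$, where $\tau$ has length zero and $u$ lies in a finite standard parabolic subgroup normalized by $\tau\sigma$. Then $\mathrm{Ch}_G(T_w)$ is compactly induced from the corresponding parahoric subgroup of $G_\tau(F)$. Up to shift, the inducing complex is the cohomology of the Deligne–Lusztig covering variety of $u$.

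### 4.2. Eisenstein Series of Braids

Let $P$ be a standard parabolic subgroup with Levi subgroup $M$. We call a wall of the apartment *internal* if its root belongs to $M$, and *external* otherwise. Let $\mathfrak a_M\supseteq\mathfrak a$ be the base alcove of $M$.

**Claim 4.3.** *Let $x\in\widetilde W_M$, and let $g\in\widetilde W$ satisfy $g\mathfrak a\subseteq\mathfrak a_M$. Suppose that the closure of $g\mathfrak a$ contains a point $y$, lying on no external wall, such that $x\sigma(y)=y+\nu$ with $\nu$ dominant and central in $M$. Then*
$$\mathrm{Eis}_P\,\mathrm{Ch}_M(T^M_x)\cong\mathrm{Ch}_G\bigl(T_{g^{-1}x\sigma(g)}\bigr).$$

*Proof.* We first define a homomorphism $j\colon\mathrm{Br}_M\to\mathrm{Br}_G$. For $c,h,h'\in\widetilde W$, put
$$T_c(h,h')=T_{c^{-1}h}^{-1}T_{c^{-1}h'}.$$
Along a minimal gallery from $h\mathfrak a$ to $h'\mathfrak a$, this is a product of elements $T_s^{\pm1}$ and an element of length zero. The sign is positive exactly when we move away from $c\mathfrak a$. So $T_c(h,h')$ depends on $c$ only through its position relative to the walls separating $h\mathfrak a$ from $h'\mathfrak a$. It equals $T_{h^{-1}h'}$ if $c\mathfrak a$ is on the side of $h\mathfrak a$ for all of them.

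Let $c$ be the translation by $-\xi$, where $\xi$ is $\sigma$-invariant, central in $M$, and very large on the other positive roots. Then $c\mathfrak a\subseteq\mathfrak a_M$. For any fixed $x\in\widetilde W_M$, both $c\mathfrak a$ and $x^{-1}c\mathfrak a$ lie on the negative side of all the external walls that we will meet.

Define $j(T_x^M)=T_c(1,x)$. We have
$$T_c(1,xx')=T_c(1,x)\,T_{x^{-1}c}(1,x').$$
If the lengths of $x$ and $x'$ add in $\widetilde W_M$, then $x^{-1}c\mathfrak a$ and $c\mathfrak a$ lie on the same side of every wall separating $\mathfrak a$ from $x'\mathfrak a$. So $j$ is a homomorphism. It sends $T_s^M$ to $T_s$ for finite simple $s$, and $T_\chi^M$ to $T_\chi$ for $G$-dominant $\chi$. These elements generate $\mathrm{Br}_M$.

Next we realize $j$ by a functor. We have $\hat B/\hat B=\hat B_M/\hat B_M\times_{\hat M/\hat M}\hat P/\hat P$, and therefore
$$\mathrm{St}_P:=\hat B/\hat B\times_{\hat P/\hat P}\hat B/\hat B=\mathrm{St}_M\times_{\hat M/\hat M}\hat P/\hat P.$$
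Pull-push along $\mathrm{St}_M\leftarrow\mathrm{St}_P\to\mathrm{St}_G$ is a monoidal functor $\Theta\colon\mathcal H_M\to\mathcal H_G$. The first map is smooth and the second is a closed embedding. The formulas of Recollection 4.2(3) thus give $\Theta(\nabla_\beta)\cong\nabla_{j(\beta)}$ for the generators, and hence for all $\beta$.

By base change, both $\mathrm{Ch}_G\circ\Theta$ and $\mathrm{Eis}_P\circ\mathrm{Ch}_M$ are pull-push through $\hat B/\hat B\times_{\hat P/\hat P}X_P^t$. (We normalize the identifications of the stacks $X_M^t$ by an unramified twist, so that these diagrams match.) Hence
$$\mathrm{Eis}_P\,\mathrm{Ch}_M(\beta)\cong\mathrm{Ch}_G(j(\beta)).$$

It remains to conjugate. Only external walls separate $\mathfrak a$ from $\sigma(g)\mathfrak a$. So, with $\gamma=T_c(1,g)$,
$$T_c(g,x\sigma(g))=\gamma^{-1}\,T_c(1,x)\,T_{x^{-1}c}(1,\sigma(g))=\gamma^{-1}j(T_x^M)\,\sigma(\gamma).$$
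Consider a wall separating $g\mathfrak a$ from $x\sigma(g)\mathfrak a$. If it is internal, then $c\mathfrak a$ is on the side of $g\mathfrak a$, since both lie in $\mathfrak a_M$. If it is external, then it separates $y$ from $y+\nu$, so $g\mathfrak a$ and $c\mathfrak a$ are both on its negative side. The left hand side is therefore $T_{g^{-1}x\sigma(g)}$. ∎

### 4.3. Proof of Theorem 4.1

The Newton vector $\nu_w$ of $w\in\widetilde W$ is defined by requiring that $(w\sigma)^n$ be the translation by $n\nu_w$ for sufficiently divisible $n$. Call $w$ *axial* if the closure of $\mathfrak a$ contains a point $y$ with $w\sigma(y)=y+\nu_w$, such that every wall through $y$ is parallel to $\nu_w$.

By [HN1, §2], an element of minimal length can be made axial by length preserving $\sigma$-conjugations by simple reflections. These preserve the $\sigma$-conjugacy class of $T_w$. So the objects $\mathrm{Ch}_G(T_w)$ with $w$ axial generate $\mathrm{IndCoh}(X^t)$.

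For axial $w$, all elements $h\in IwI$ have the same Newton point as $w$. Indeed, $I$ fixes a segment through $y$ in the direction of $\nu_w$. The translates of $[y,h\sigma(y)]$ under powers of $h\sigma$ therefore form a geodesic in the building, along which $h\sigma$ translates by a vector of type $\nu_w$. (If $\nu_w=0$, then $h\sigma$ simply fixes $y$.)

By Recollection 4.2(4), our generators thus fall into two families. Those with $\nu_w$ central lie in $\mathcal R_G$, and the others are killed by $!$-restriction to the basic strata. It follows that the first family generates $\mathcal R_G$, and that $\mathcal R_G$ is the left orthogonal of
$$\mathcal K_1=\{\mathrm{Ch}_G(T_w): w\text{ axial},\ \nu_w\text{ not central}\}.$$

We now use induction on the semisimple rank, so that $\mathcal R_M=\mathrm{Bas}(X_M^t)$ for proper $M$. By Recollection 4.2(3), the central weight of $\mathrm{Ch}_M(T^M_x)$ is the class of $x$ in $X^*(Z(\hat M)^\sigma)$. With the convention fixed there, the roots of $\hat B$ are the negative coroots of $G$. So, when $\nu_x$ is central in $M$, this weight is strictly antidominant exactly when $\nu_x$ is dominant with centralizer $M$.

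By Recollection 2.3(2), $\mathrm{Bas}(X^t)$ is therefore the left orthogonal of
$$\mathcal K_2=\{\mathrm{Eis}_P\mathrm{Ch}_M(T^M_x):P\ne G,\ x\text{ axial for }M,\ \nu_x\text{ dominant with centralizer }M\}.$$

We claim that $\mathcal K_1=\mathcal K_2$. Given $x$ as in $\mathcal K_2$, slide its point $y$ along $\nu_x$ until it avoids the external walls. Choose an alcove $g\mathfrak a\subseteq\mathfrak a_M$ with $y$ in its closure. Then $g^{-1}x\sigma(g)$ is axial, and Claim 4.3 applies.

Conversely, given $w$ as in $\mathcal K_1$, choose $g$ such that $g\nu_w$ is dominant. This vector is then $\sigma$-invariant; let $M$ be its centralizer. Multiplying $g$ by an element of $\widetilde W_M$, we may assume that $g\mathfrak a\subseteq\mathfrak a_M$. Then $x=gw\sigma(g)^{-1}$ lies in $\widetilde W_M$ and is axial for $M$, and Claim 4.3 applies to the point $gy$. ∎

## 5. The Abelian Category

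### 5.1. Introduction

We now have a symmetric monoidal structure on $D(\mathcal A_G)$. To finish the proof of Theorem C, we must relate it to the $t$-structure. In this section, "projective" means finitely generated and projective, and we write $\Phi_v(\mathcal F)$ for $\Phi_v(\mathcal F_z)$. Everything rests on the following claim.

**Claim 5.1.** *If $\Pi\in\mathcal A_G$ is projective, then $\Phi_v(\Pi)$ and $\Phi_v(\mathbb D\Pi)$ are finite free $\Lambda_v$-modules in degree $0$.*

We prove Theorem C from it in Subsection 5.2, and prove the claim in Subsection 5.3.

### 5.2. Proof of Theorem C

**Corollary 5.2.** *An object $\mathcal F\in D(\mathcal A_G)$ lies in degrees $\le0$ if and only if all the $\Phi_v(\mathcal F)$ do. The same holds in $\mathfrak B_z$.*

*Proof.* The "only if" direction follows from Claim 5.1 by taking a projective resolution. For the converse, let $\Pi$ be projective. By Claim 3.5, the complex $\mathrm{Hom}(\Pi,\mathcal F_z)$ has a finite filtration with graded pieces
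$$\bigl(\Phi_v(\mathbb D\Pi)\otimes_{\Lambda_v}\Phi_v(\mathcal F)\bigr)^{A_\phi},\tag{5.1}$$
and these lie in degrees $\le0$. ∎

*Proof of Theorem C(1).* The functors $\Phi_v$ are monoidal, so Corollary 5.2 shows that $\circledast$ is right $t$-exact. Its unit is the Whittaker representation, which lies in the heart. Hence $\circledast^0$ is a right exact symmetric monoidal structure on $\mathcal A_G$.

If $\Pi'$ and $\Pi''$ are projective, then the pieces (5.1) for $\mathcal F=\Pi'\circledast\Pi''$ lie in degree $0$. So $\Pi'\circledast\Pi''\in\mathcal A_G$, and $\circledast$ is the derived functor of $\circledast^0$. The grading comes from the additivity of central weights. ∎

*Proof of Theorem C(2).* By Schur's lemma, an irreducible representation is killed by the maximal ideal of a single point $z$. We work in the heart of $\mathfrak B_z$. The functors $\Phi_v^0=H^0\Phi_v$ on this heart are right exact and monoidal. By Corollary 5.2, an object killed by all of them is zero.

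For an equivariant $\Lambda_v$-module $E$, put
$$\mathrm{Std}_v(E)=H^0(\mathrm{pr}\,\delta_vE).$$
The complex $\mathrm{pr}\,\delta_vE$ lies in degrees $\le0$. So $\Phi^0_v\mathrm{Std}_v(E)=E$, and the other $\Phi^0_{v'}$ kill $\mathrm{Std}_v(E)$.

For $N$ in the heart, put $N_m=H^0(\mathrm{pr}\,N^{(m)})$. By Corollary 5.2, the fiber of $N\to\mathrm{pr}\,N^{(m)}$ lies in degrees $\le0$, so $N\to N_m$ is surjective. We have $\Phi^0_{v_k}(N_m)=\Phi^0_{v_k}(N)$ for $k\le m$, and $\Phi^0_{v_k}(N_m)=0$ for $k>m$.

Say that $N$ is *concentrated at* $v=v_m$ if all the other $\Phi^0_{v'}$ kill it. In that case the fiber above lies in degrees $\le-1$, so $N=N_m$. Then (3.2) gives a map
$$\mathrm{Std}_v(\Phi_v^0N)\longrightarrow N\tag{5.2}$$
inducing an isomorphism on $\Phi^0_v$. It is surjective, because all the $\Phi^0_{v'}$ kill its cokernel.

Let $\pi$ be irreducible. Each $\pi_m$ is $0$ or $\pi$. Taking the first $m$ with $\pi_m=\pi$, we see that $\pi$ is concentrated at $v=v_m$. Let $E'$ be a non-zero submodule of $\Phi_v^0(\pi)$. The induced map $\mathrm{Std}_v(E')\to\pi$ is non-zero, hence surjective, and so $E'=\Phi^0_v(\pi)$. Thus $\Phi_v^0(\pi)$ is a simple module, which means that it is an irreducible representation $\rho$ of $A_\phi$. Moreover, $\pi$ is a quotient of $\mathrm{Std}_v(\rho)$.

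Conversely, let $\rho$ be irreducible. The category $\mathcal A_G$ has a projective generator, whose endomorphism ring is finite over the functions on $X^t$. So $\mathrm{Std}_v(\rho)$ is a non-zero module over a finite-dimensional algebra, and has an irreducible quotient. Every non-zero quotient of it has $\Phi_v^0=\rho$, and is therefore indecomposable. Hence its maximal semisimple quotient is irreducible. This quotient is $\pi(\phi,\rho)$, and we have the desired bijection. ∎

*Proof of Theorem C(3).* Let $N$ be the product. If $\phi\ne\phi'$, then every $\Phi^0_v$ kills $N$, so $N=0$.

Otherwise, $N$ is concentrated at $v$, with $\Phi_v^0N=\rho\otimes\rho'$. Let $K$ be the kernel of (5.2). Let $Q$ be the maximal semisimple quotient of $\mathrm{Std}_v(\rho\otimes\rho')$, which is the sum in the statement.

Both $\mathrm{Std}_v(\rho\otimes\rho')\to N$ and $\mathrm{Std}_v(\rho\otimes\rho')\to Q$ induce isomorphisms on $\Phi_v^0$. So $K\to Q$ induces zero on $\Phi^0_v$. Its image is then a summand of $Q$ killed by $\Phi^0_v$, and must vanish. Thus $Q$ is also the maximal semisimple quotient of $N$. ∎

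### 5.3. Proof of Claim 5.1

Projective objects are summands of sums of compact inductions from parahoric subgroups. They are therefore maximal Cohen–Macaulay sheaves, by Recollection 4.2(1). We need one more property of them.

**Lemma 5.3.** *The functor $\mathrm{Eis}_P$ sends projective objects of $\mathcal A_M$ to projective objects of $\mathcal A_G$.*

*Proof.* For a projective $\Pi$, let $\dim\Pi$ be the dimension of its support in the affine quotient of the stack of parameters. The ring $\mathrm{End}(\Pi)$ is finite both over the functions on that quotient and over the Bernstein center. So $\dim\Pi$ is also the dimension of its support in the Bernstein variety.

A non-zero projective in a Bernstein block has full support there. The compact induction of a cuspidal representation from a facet of dimension $d$ in the extended building lies in blocks of dimension $d$ [MP]. By Harish-Chandra theory, every non-zero summand of an arbitrary compact induction from that facet then has dimension $\ge d$.

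It suffices to treat the case in which $\Pi\in\mathcal A_M$ is induced from an irreducible cuspidal representation at a standard facet $\mathfrak f$ of $M_\tau$, where $\nu_\tau=0$. Put $d=\dim\mathfrak f=\dim\Pi$. Every irreducible representation of a finite reductive group occurs in the cohomology of a Deligne–Lusztig covering variety. So $\Pi$ is a summand of a shift of $\mathrm{Ch}_M(T^M_{u\tau})$, for some $u$ fixing $\mathfrak f$.

The facet $\mathfrak f$ is stable under translation by the split center of $M$, so a generic $y\in\mathfrak f$ lies on no external wall. Apply Claim 4.3 with $\nu=0$, and then Recollection 4.2(5). We find that $\mathrm{Eis}_P\Pi$ is a summand of a sum of shifts of compact inductions from a facet of dimension $d$. Hence
$$\mathrm{Eis}_P\Pi=\bigoplus_n\Pi_n[-n],$$
where each $\Pi_n$ is projective, and is either zero or of dimension $\ge d$. Since projectives are sheaves, the $\Pi_n$ are the cohomology sheaves of $\mathrm{Eis}_P\Pi$.

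Let $\mathcal U$ be the open subset of the affine quotient of $X_M^t$ where Frobenius has no eigenvalue $1$ or $q_F^{\pm1}$ on the inertia invariants of $\hat{\mathfrak g}/\hat{\mathfrak m}$. Over $\mathcal U$, both maps $X_M\leftarrow X_P\to X$ have acyclic relative tangent complexes, and so are étale. The second is also proper. So for $n\neq0$, the sheaf $\Pi_n$ is supported on the image of $\mathrm{supp}(\Pi)\setminus\mathcal U$.

Since $\mathrm{Ext}^1(\Pi,\Pi)=0$, the support of $\Pi$ is stable under the connected group of unramified central twists. Every orbit of this group meets $\mathcal U$. Hence $\mathrm{supp}(\Pi)\setminus\mathcal U$ has dimension $<d$, and $\Pi_n=0$ for $n\ne0$. ∎

*Proof of Claim 5.1.* Up to conjugacy, $\lambda$ defines a standard parabolic subgroup $P$ with Levi subgroup $M$. Let $\mathcal E$ be the weight zero part of $\mathrm{CT}_\lambda\Pi$. By Lemma 2.2 and Theorem 4.1, it lies in $D(\mathcal A_M)$.

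For a projective $\Pi'\in\mathcal A_M$, the complex
$$\mathrm{Hom}(\Pi',\mathcal E)=\mathrm{Hom}(\mathrm{Eis}_P\Pi',\Pi)$$
lies in degree $0$, by Lemma 5.3. So $\mathcal E\in\mathcal A_M$. It has a resolution by sums of projectives, and therefore lies in degrees $\le0$ as a complex of sheaves. By (3.1), $\Phi_v(\Pi)$ is a flat pullback of $\mathcal E$. Hence $\Phi_v(\Pi)$ lies in degrees $\le0$, and so does its closed fiber $\Phi_\phi(\Pi)$.

On the other hand, $\Phi_\phi(\Pi)$ is a summand of the $!$-fiber of a maximal Cohen–Macaulay sheaf on a stack of dimension $0$. So it lies in degrees $\ge0$.

Finally, $\Phi_v(\Pi)$ has finitely generated cohomology, being a summand of the $!$-restriction of a coherent sheaf to $S/S$. It thus has a minimal free resolution over $\Lambda_v$. As its closed fiber lies in degree $0$, it is finite free in degree $0$.

The cohomological dual of a projective is projective. So $\mathbb D\Pi$ is the pullback of a projective under the Chevalley involution. This involution permutes the triples $(z,v,\lambda)$, and the statement for $\mathbb D\Pi$ follows. ∎
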